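# A short proof that the Peierls–Nabarro model converges to dislocation dynamics with annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Meurs and Patrizi proved that the one-dimensional Peierls–Nabarro equation converges, for all times, to a system of signed particles that annihilate on collision. We give a short proof, for more general initial data. It uses one supersolution, built only for particles that stay a fixed distance apart. Collisions are treated after the limit $\varepsilon\to0$, by one local lemma that applies to every type of collision. We quote only the comparison principle and the existence and basic bounds of the stationary layer.

## 1. Introduction

### 1.1 The theorem

Let $W\in C^{2,\beta}(\mathbb R)$, with $0<\beta<1$, be $1$-periodic. Assume $W(0)=0$, $W>0$ on $(0,1)$, and $\alpha:=W''(0)>0$. The Peierls–Nabarro equation is

$$
\varepsilon\,\partial_t v_\varepsilon=\mathcal I v_\varepsilon-\frac1\varepsilon W'(v_\varepsilon)\quad\text{in }(0,\infty)\times\mathbb R,
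\qquad
\mathcal I\varphi(x):=\mathrm{PV}\!\int_{\mathbb R}\frac{\varphi(y)-\varphi(x)}{(x-y)^2}\,dy. \tag{1}
$$

The *layer* $u$ and the *mobility* $c_0$ are defined by

$$
\mathcal Iu=W'(u),\quad u'>0,\quad u(-\infty)=0,\quad u(0)=\tfrac12,\quad u(+\infty)=1,
\qquad c_0:=\Big(\int_{\mathbb R} (u')^2\Big)^{-1}.
$$

Fix positions $x_1^0<\dots<x_N^0$ and signs $b_1,\dots,b_N\in\{\pm1\}$. A solution of the *particle system with annihilation* consists of times $0=T_0<T_1<\dots<T_K<T_{K+1}=\infty$, sets of survivors $\{1,\dots,N\}=S_0\supset\dots\supset S_K$, and continuous curves $x_i:[0,\infty)\to\mathbb R$ with $x_i(0)=x_i^0$. They must satisfy two conditions.

**(P1)** On $[T_k,T_{k+1})$ the points $x_i(t)$, $i\in S_k$, are distinct and solve
$$\dot x_i=c_0\sum_{j\in S_k\setminus\{i\}}\frac{b_ib_j}{x_i-x_j}.$$

**(P2)** For $k\ge1$, the set $S_{k-1}\setminus S_k$ is a disjoint union of pairs $\{i,j\}$ with $x_i(T_k)=x_j(T_k)$ and $b_i=-b_j$.

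Annihilated particles are kept fixed and play no further role. Van Meurs, Peletier and Požár [9, Theorem 2.4] proved that a solution exists and is unique up to relabelling. We use nothing about it beyond (P1) and (P2). With $H=\mathbf 1_{[0,\infty)}$, put

$$
v(t,x):=\sum_{i\in S_k}b_i\,H(x-x_i(t))\quad\text{for }t\in[T_k,T_{k+1}),\qquad v^0:=v(0,\cdot).
$$

We write $f^*$ and $f_*$ for the upper and lower semicontinuous envelopes of $f$. We set $\limsup^* f_\varepsilon(p):=\limsup_{\varepsilon\to0,\,p'\to p}f_\varepsilon(p')$ and define $\liminf_*$ likewise. These operations act in all the variables of the function concerned.

**Theorem.** *Let $v_\varepsilon$ be bounded continuous viscosity solutions of (1). Assume that the initial data $v_\varepsilon^0=v_\varepsilon(0,\cdot)$ are bounded uniformly in $\varepsilon$ and satisfy*
$$
(v^0)_*\le{\liminf}_*\,v^0_\varepsilon\le{\limsup}^*\,v^0_\varepsilon\le (v^0)^*\quad\text{on }\mathbb R. \tag{2}
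$$
*Then*
$$
v_*\le{\liminf}_*\,v_\varepsilon\le{\limsup}^*\,v_\varepsilon\le v^*\quad\text{on }[0,\infty)\times\mathbb R. \tag{3}
$$

The main theorem of van Meurs and Patrizi [8, Theorem 1.2] is (3) for the well-prepared data

$$
v^0_\varepsilon(x)=\sum_{i=1}^N\Big[u\Big(b_i\frac{x-x^0_{\varepsilon,i}}{\varepsilon}\Big)+\frac{b_i-1}2\Big]+\phi_\varepsilon(x),
$$

where $x^0_{\varepsilon,i}\to x_i^0$, $\phi_\varepsilon\in C^{1,1}(\mathbb R)$ and $\|\phi_\varepsilon\|_\infty\to0$. These data are uniformly bounded for small $\varepsilon$. They satisfy (2), because $0<u<1$, $u(-\infty)=0$ and $u(+\infty)=1$. So the Theorem contains their result.

Condition (2) is also necessary for (3) to hold at $t=0$. It requires neither a particular transition profile nor uniform convergence at infinity.

### 1.2 Previous work

González and Monneau [5] proved convergence when all signs are equal, in which case nothing collides. Patrizi and Valdinoci treated arbitrary signs up to the first collision [12], and two or three particles beyond it [13]. They also studied the long-time behaviour [14].

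The general case is due to van Meurs and Patrizi [8]. Theirs is the only proof of it that I know. The recent paper [6] still refers to [8] and to the work of Patrizi and Valdinoci for collisions.

The proof in [8] follows the particles until their distance reaches an $\varepsilon$-dependent threshold. It then patches together several families of supersolutions. It distinguishes four types of collision and three cases of simultaneous collisions. It relies on:

- the supersolution lemmas of [13] and [14];
- the existence [5] and decay [10] of an exact corrector;
- the alternation of signs at a collision [9];
- stability of the perturbed particle system up to the collision time.

### 1.3 What is new

The proof below needs none of these four ingredients and no classification of collisions. It has two parts.

1. **A comparison principle for the limit** (Proposition 3). The function $\limsup^*v_\varepsilon$ stays below any step function that starts above it, is large at infinity, and has separated jumps moving as a strict supersolution of the particle system. One computation proves this. It needs only an approximate corrector in the Schwartz class, which the Hahn–Banach theorem provides.

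2. **Spikes disappear instantly** (Lemma 4). A thin dipole tends to collapse so strongly that it remains a supersolution when dragged at any fixed speed. We can therefore cover a spike by dipoles moving left, and also by dipoles moving right. Both bounds hold, so the spike vanishes.

Lemma 4, applied once just before a collision and once at it, replaces the whole collision analysis.

Several ideas are borrowed. The layer-plus-corrector ansatz and its expansion are from [5]. The exponentially decaying lift and shift are from Fife and McLeod [4]. Comparing a relaxed limit with smooth strict supersolutions of the limiting motion follows Barles and Souganidis [1]. Approximate correctors are familiar from homogenization; see [11] for an Allen–Cahn example. Intersecting two displaced upper bounds appears, at positive $\varepsilon$, in [13] and [8].

### 1.4 The two quoted facts

**(A) Comparison** ([7, Theorem 3.1]; see also [5, Section 2]). Let $V$ be bounded on $[t_0,t_1]\times\mathbb R$, with $V_t,V_x,V_{xx}$ bounded and continuous. Suppose that
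$$\varepsilon V_t-\mathcal IV+\varepsilon^{-1}W'(V)\ge0\qquad\text{and}\qquad v_\varepsilon(t_0,\cdot)\le V(t_0,\cdot).$$
Then $v_\varepsilon\le V$ on $[t_0,t_1]\times\mathbb R$. For background on viscosity solutions of such equations, see [2].

**(B) The layer** ([3, Theorems 1.2 and 1.6, Lemma 2.3]; see also [5, Theorem 3.1]). The layer $u$ exists and is unique. It is $C^2$, $u''$ is bounded, and $0<u'(z)\le C/(1+z^2)$.

Our $\mathcal I$ has Fourier symbol $-\pi|\xi|$, so the results in (B) are applied to the potential $W/\pi$.

## 2. Two lemmas on the layer

The first lemma is a weak form of a known asymptotic formula [5, Theorem 3.1]. We include its short proof.

**Lemma 1.** *As $|z|\to\infty$, we have $z\,W'(u(z))\to-1$ and $z\,(u(z)-H(z))\to-1/\alpha$.*

*Proof.* Put $D(z,\sigma):=u(z+\sigma z)+u(z-\sigma z)-2u(z)$. The equation for $u$ gives
$$|z|\,W'(u(z))=\int_0^\infty D(z,\sigma)\,\frac{d\sigma}{\sigma^2}.$$
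As $z\to\pm\infty$, $D$ tends to $0$ if $\sigma<1$ and to $\mp1$ if $\sigma>1$. We always have $|D|\le2$. For $\sigma\le\frac12$, (B) gives
$$|D|\le C\min\{\sigma/|z|,\ \sigma^2z^2\}\le C\sigma^{4/3}.$$
Dominated convergence yields the first limit. The second follows because $W'(u)=(\alpha+o(1))(u-H)$ as $|z|\to\infty$. ∎

Let $C_0(\mathbb R)$ be the space of continuous functions that vanish at infinity. Define
$$
L\psi:=\mathcal I\psi-W''(u)\psi,\qquad q:=1-\frac{W''(u)}\alpha\in C_0(\mathbb R).
$$

**Lemma 2 (approximate corrector).** *For every $\gamma>0$ there is a real Schwartz function $\psi$ with $\|q-c_0u'-L\psi\|_\infty\le\gamma$.*

*Proof.* The operator $L$ maps Schwartz functions into $C_0(\mathbb R)$. Let $\mathcal N$ be the space of finite signed measures $\mu$ such that $\int L\psi\,d\mu=0$ for all Schwartz $\psi$. Differentiating $\mathcal Iu=W'(u)$ in the sense of distributions shows that $u'\in\mathcal N$. Moreover,
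$$\int(q-c_0u')\,u'=1-\frac{W'(1)-W'(0)}\alpha-1=0.$$
By the Hahn–Banach and Riesz theorems, it suffices to show that $\mathcal N=\mathbb Ru'$.

Every $\mu\in\mathcal N$ satisfies $-\pi|\xi|\,\hat\mu=\widehat{W''(u)\mu}$. Hence $(1+|\xi|)\hat\mu$ is bounded, and $\mu$ has a density $\varphi\in L^1\cap L^2$. The same identity then shows that $\varphi\in H^1(\mathbb R)$ and $\mathcal I\varphi=W''(u)\varphi$ in $L^2$. This applies in particular to $u'$. Subtracting a multiple of $u'$, we may assume $\int\varphi=0$. We must show that $\varphi=0$.

Let $P=\{\varphi>0\}$. Let $\mathcal I_r$ be the operator $\mathcal I$ with its kernel restricted to $|x-y|>r$. By Plancherel's theorem, $\mathcal I_rf\to\mathcal If$ in $L^2$ as $r\to0$, for every $f\in H^1(\mathbb R)$. Therefore
$$
0=\int_P\big(u'\,\mathcal I\varphi-\varphi\,\mathcal Iu'\big)
=\lim_{r\to0}\iint_{x\in P,\ |x-y|>r}\frac{u'(x)\varphi(y)-\varphi(x)u'(y)}{(x-y)^2}\,dy\,dx .
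$$
The part with $y\in P$ vanishes by antisymmetry. For $y\notin P$ the integrand is strictly negative. By monotone convergence, either $P$ or its complement has measure zero. So $\varphi$ has one sign, and $\int\varphi=0$ forces $\varphi=0$. ∎

## 3. A comparison principle for the limit

Fix an integer $M\ge1$ with $|v_\varepsilon^0|\le M$. The constants $\pm M$ solve (1), so $|v_\varepsilon|\le M$. Put
$$w:={\limsup}^*\,v_\varepsilon\quad\text{on }[0,\infty)\times\mathbb R.$$

In this section and the next, $b_i\in\{\pm1\}$ are arbitrary signs. Let $m\in\mathbb Z$, and let $y_1,\dots,y_n\in C^1([t_0,t_1])$ be distinct at each time. Consider the step function
$$
g(t,x)=m+\sum_{i=1}^n\mathbf 1\{b_i(x-y_i(t))\ge0\}. \tag{4}
$$
We call $y_i$ a *particle* of $g$ with sign $b_i$. The *force* on it is
$$F_i:=\sum_{j\ne i}\frac{b_j}{y_i-y_j}.$$
In this notation the equation in (P1) reads $b_i\dot y_i=c_0F_i$.

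**Definition.** The function $g$ is a *barrier* on $[t_0,t_1]$ if $g\ge M$ for large $|x|$ and
$$b_i\dot y_i<c_0F_i\quad\text{on }[t_0,t_1],\ \text{for every }i.$$

**Proposition 3.** *Let $g$ be a barrier on $[t_0,t_1]\subset[0,\infty)$. Suppose that*
$$
\limsup_{\varepsilon\to0,\ x'\to x}v_\varepsilon(t_0,x')\le g(t_0,x)\quad\text{for all }x\in\mathbb R. \tag{5}
$$
*(This holds in particular if $w(t_0,\cdot)\le g(t_0,\cdot)$.) Then $w\le g$ on $(t_0,t_1)\times\mathbb R$. If $t_0=0$, then $w\le g$ on $[0,t_1)\times\mathbb R$.*

*Proof.* Let $g^\circ$ be defined as in (4), but with strict inequalities. For small $\eta>0$, replacing each $y_i$ by $y_i-\eta b_i$ gives a barrier $g_\eta$ with $g_\eta^\circ\ge g$. Also $g_\eta\downarrow g$ as $\eta\downarrow0$. We may therefore assume that (5) holds with $g^\circ$ in place of $g$.

**Step 1: the supersolution.** Choose the following, in order and independently of $\varepsilon$:

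- $\delta>0$ such that the $C^1$ functions $a_i:=F_i-\delta$ satisfy $b_i\dot y_i\le c_0a_i$;
- a Schwartz function $\psi$ with $\max_i\|a_i\|_\infty\,\|q-c_0u'-L\psi\|_\infty\le\delta/2$, by Lemma 2;
- $A>0$ with $Au'\ge4q-1$ on $\mathbb R$, which is possible because $u'>0$ and $q\in C_0(\mathbb R)$;
- any $\rho>0$ so small that $W''$ oscillates by at most $\alpha/4$ on intervals of length $2\rho$.

Define
$$
\theta(t):=\rho\,e^{-\alpha(t-t_0)/(4\varepsilon^2)},\qquad z_j:=b_j\frac{x-y_j(t)}\varepsilon-A\theta(t),
$$
$$
V(t,x):=m+\sum_{j=1}^n\big[u(z_j)+\varepsilon a_j(t)\psi(z_j)\big]+\frac{\varepsilon\delta}\alpha+\theta(t).
$$
We claim that $E:=\varepsilon V_t-\mathcal IV+\varepsilon^{-1}W'(V)$ is nonnegative for small $\varepsilon$. Below, $o(1)$ refers to $\varepsilon\to0$ and is uniform on $[t_0,t_1]\times\mathbb R$.

Let $d>0$ be a lower bound for the distances between the particles. Given $(t,x)$, let $y_i(t)$ be a particle nearest to $x$. For $j\ne i$ we have $|x-y_j|\ge d/2$. Hence
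$$f:=\sum_{j\ne i}\frac{b_j}{x-y_j}$$
is uniformly bounded, and $u'(z_j)$, $\psi(z_j)$ and $\mathcal I\psi(z_j)$ are $o(1)$ for $j\ne i$. Since $\varepsilon z_j=b_j(x-y_j)+O(\varepsilon)$, Lemma 1 gives
$$
\sum_{j\ne i}W'(u(z_j))=-\varepsilon f+o(\varepsilon),\qquad
\sum_{j\ne i}\big(u(z_j)-H(z_j)\big)=-\frac{\varepsilon f}\alpha+o(\varepsilon). \tag{6}
$$

For the rest of this step, $u,u',q,\psi,\mathcal I\psi$ and $L\psi$ are evaluated at $z_i$. We have $\varepsilon\,\partial_tz_j=-b_j\dot y_j+A\alpha\theta/(4\varepsilon)$. Together with the equation for $u$ and the first formula in (6), this gives
$$
\varepsilon V_t=-b_i\dot y_i\,u'+o(1)+\frac{\alpha\theta}{4\varepsilon}\big(Au'-1+o(1)\big), \tag{7}
$$
$$
\mathcal IV=\frac{W'(u)}\varepsilon-f+a_i\,\mathcal I\psi+o(1). \tag{8}
$$
By the second formula in (6), $V-\theta$ equals an integer plus
$$u+\varepsilon\Big(\frac{\delta-f}\alpha+a_i\psi+o(1)\Big).$$
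The mean value theorem and the choice of $\rho$ therefore give, for small $\varepsilon$,
$$W'(V)-W'(V-\theta)\ge\theta\,\big(W''(u)-\alpha/4\big).$$
Expanding $W'(V-\theta)$ to first order and using $W''(u)=\alpha(1-q)$, we obtain
$$
\frac{W'(V)}\varepsilon\ge\frac{W'(u)}\varepsilon+(1-q)(\delta-f)+a_iW''(u)\psi+o(1)+\frac{\alpha\theta}{4\varepsilon}(3-4q). \tag{9}
$$
Combining (7), (8) and (9), and writing $f-\delta=a_i+(f-F_i)$, yields
$$
\begin{aligned}
E\ge{}&\delta+(c_0a_i-b_i\dot y_i)\,u'+a_i\,(q-c_0u'-L\psi)+q\,(f-F_i)+o(1)\\
&+\frac{\alpha\theta}{4\varepsilon}\big(Au'-4q+2+o(1)\big).
\end{aligned}
$$
By our choices, the second term is nonnegative and the third is at least $-\delta/2$. The last bracket is at least $1+o(1)$.

It remains to see that $q\,(f-F_i)=o(1)$. Both factors are bounded. If $|x-y_i|\le\sqrt\varepsilon$, then $f-F_i=O(\sqrt\varepsilon)$. Otherwise $|z_i|\ge\varepsilon^{-1/2}-A\rho$, so $q=o(1)$. Thus $E\ge\delta/2+o(1)$, which proves the claim.

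**Step 2: comparison.** We have $0<u<1$ and $0<\theta\le\theta(t_0)=\rho$. Also $u(z_j)\to H(b_j(x-y_j))$, uniformly where $|x-y_j|$ is bounded away from zero. Hence
$$
{\liminf}_*\big[V(t_0,\cdot)\big]\ge g^\circ(t_0,\cdot)+\rho,\qquad{\limsup}^*\,V\le g+\rho. \tag{10}
$$
Outside a fixed compact interval we have, for small $\varepsilon$,
$$V(t_0,\cdot)\ge M+\rho+o(1)\ge v_\varepsilon(t_0,\cdot).$$
On that interval, (5) with $g^\circ$, the first inequality in (10) and compactness give $v_\varepsilon(t_0,\cdot)\le V(t_0,\cdot)$ for small $\varepsilon$.

By (A), $v_\varepsilon\le V$ on $[t_0,t_1]\times\mathbb R$. The second inequality in (10) now gives $w\le g+\rho$ on the stated set. Let $\rho\to0$. ∎

From here on we use only Proposition 3, and no further estimate involves $\varepsilon$.

## 4. Spikes disappear instantly

For an integer $J\ge1$ and $R,\Lambda>0$, define the *funnel*
$$
\Phi_{J,R,\Lambda}(t,x):=\sum_{j=1}^J\mathbf 1\{|x|\ge jR-\Lambda t\},\qquad 0\le t<R/\Lambda.
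$$
It has the form (4), with particles of sign $\pm1$ at $\pm(jR-\Lambda t)$. Each of them satisfies $b\dot y=-\Lambda$. The funnel equals $0$ for $|x|<R-\Lambda t$ and equals $J$ for $|x|\ge JR$.

**Lemma 4.** *For every $\ell\in\mathbb Z$ and $r_0>0$ there is $\tau>0$ with the following property. For all $s\ge0$ and $p\in\mathbb R$, if*
$$w(s,x)\le\ell\quad\text{whenever }0<|x-p|<r_0,$$
*then $w\le\ell$ on $(s,s+\tau)\times(p-\tau,p+\tau)$.*

Nothing is assumed about $w(s,p)$ itself, and $\tau$ does not depend on $s$.

*Proof.* Translate coordinates so that $(s,p)=(0,0)$. Put
$$
J:=M+|\ell|,\qquad R:=\frac{r_0}J,\qquad\Lambda:=1+\frac{16c_0J}R,\qquad\tau:=\frac R{4\Lambda}.
$$
For $\lambda\in\{\pm1\}$ and $0<r<\min\{\frac12,\frac R4\}$, define
$$
g(t,x):=\ell+\Phi_{J,R,\Lambda}(t,x)+\sum_{j=1}^J\mathbf 1\{|x-\lambda t|\le r^j\},\qquad0\le t\le\tau.
$$
The last sum consists of $J$ nested dipoles moving with velocity $\lambda$. The $j$-th dipole has a positive particle at $\lambda t-r^j$ and a negative particle at $\lambda t+r^j$. So $g$ has the form (4).

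We have $g\ge\ell$ everywhere. We also have $g\ge\ell+J\ge M$ at $(0,0)$ and wherever $|x|\ge r_0$. Therefore $w(0,\cdot)\le g(0,\cdot)$.

We check that $g$ is a barrier when $r$ is small. For $0\le t\le\tau$, the funnel particles lie in $\{|x|\ge3R/4\}$ and the dipoles lie in $\{|x|\le R/2\}$. Each funnel particle is thus at distance at least $R/4$ from the other $4J-1$ particles. The force $F$ on it satisfies
$$c_0F\ge-\frac{16c_0J}R>-\Lambda=b\dot y .$$

Now consider either particle of the $j$-th dipole. Its partner contributes $1/(2r^j)$ to the force, and the funnel contributes at least $-8J/R$. The $i$-th dipole, for $i\neq j$, contributes
$$\frac1{r^i-r^j}+\frac1{r^i+r^j}=\frac{2r^i}{r^{2i}-r^{2j}}.$$
This is positive if $i<j$, and at least $-3r^{1-j}$ if $i>j$. Hence
$$
F\ge r^{-j}\Big(\frac12-3Jr\Big)-\frac{8J}R\ \longrightarrow\ +\infty\quad\text{as }r\to0,
$$
whereas $|\dot y|=1$. So $g$ is a barrier for all small $r$.

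Proposition 3 gives $w\le g$ on $(0,\tau)\times\mathbb R$. Letting $r\to0$, we find that
$$w(t,x)\le\ell\quad\text{whenever }0<t<\tau,\quad |x|<3R/4,\quad x\ne\lambda t.$$
This holds for both $\lambda=1$ and $\lambda=-1$. For $t>0$, no $x$ equals both $t$ and $-t$. Since $\tau\le R/4$, the lemma follows. ∎

## 5. Proof of the Theorem

It suffices to prove $w\le v^*$. Indeed, $-v_\varepsilon$ solves (1) with the potential $W(-\,\cdot)$, whose layer $1-u(-\,\cdot)$ has the same mobility. Conditions (P1) and (P2) are unchanged when all signs are reversed. So the upper bound for $-v_\varepsilon$ is the lower bound for $v_\varepsilon$.

Let $h(t,\cdot)$ be the upper semicontinuous envelope of $v(t,\cdot)$ in $x$ alone. For $t\in[T_k,T_{k+1})$,
$$
h(t,x)=m_k+\sum_{i\in S_k}\mathbf 1\{b_i(x-x_i(t))\ge0\},\qquad m_k:=-\#\{i\in S_k:b_i=-1\}. \tag{11}
$$
Clearly $h\le v^*$. We prove by induction on $k$ that $w\le v^*$ on $[T_k,T_{k+1})\times\mathbb R$. Write $T=T_k$ and fix $T'\in(T,T_{k+1})$.

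**Step 1: barriers that approximate $h$.** For small $\delta>0$, let $(y_i)_{i\in S_k}$ solve
$$
b_i\dot y_i=c_0\sum_{j\in S_k\setminus\{i\}}\frac{b_j}{y_i-y_j}-\delta,\qquad y_i(T)=x_i(T)-\delta b_i .
$$
The curves $x_i$, $i\in S_k$, stay separated on $[T,T']$. By continuous dependence for smooth ODEs, the $y_i$ exist and stay separated on $[T,T']$, and $y_i\to x_i$ uniformly as $\delta\to0$.

Define $h_\delta$ by (11) with $y_i$ in place of $x_i$, and put
$$g:=h_\delta+\Phi_{M+N,\,R,\,1}.$$
Then $g\ge M$ for $|x|\ge(M+N)R$. As $R\to\infty$, every interaction that involves a funnel particle is $O(1/R)$. The funnel particles have $b\dot y=-1$, and the other particles have the margin $\delta$. So $g$ is a barrier on $[T,T']$ for all large $R$.

If $w\le g$ at a given point for all these barriers, then letting $R\to\infty$ and then $\delta\to0$ gives $w\le h\le v^*$ at that point.

**Step 2: the case $k=0$.** We have $(v^0)^*=h(0,\cdot)\le g(0,\cdot)$, so (2) implies (5). Proposition 3 gives $w\le g$ on $[0,T')\times\mathbb R$. By Step 1, $w\le v^*$ there. Let $T'\uparrow T_1$.

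From now on let $k\ge1$, and assume that $w\le v^*$ for $t<T$.

**Step 3: at the collision time.** Fix $p\in\mathbb R$ and let $\ell=v^*(T,p)$. The function $v^*$ is upper semicontinuous and integer-valued. So there is $r_0\in(0,T)$ such that
$$w\le v^*\le\ell\quad\text{on }(T-r_0,T)\times(p-r_0,p+r_0).$$
Take $\tau$ from Lemma 4, and apply that lemma at a time $s$ with $0<T-s<\min\{\tau,r_0\}$. This gives $w(T,p)\le\ell=v^*(T,p)$.

**Step 4: after the collision time.** Let $x$ lie outside the finite set $\{x_i(T):i\in S_{k-1}\}$. The trajectories are continuous and, by (P2), the annihilated pairs cancel. So $v$ is constant near $(T,x)$, and Step 3 gives $w(T,x)\le h(T,x)$.

Now fix any $p\in\mathbb R$. We have $h(T,\cdot)\le h(T,p)$ near $p$. Therefore $w(T,\cdot)\le h(T,p)$ on a punctured neighbourhood of $p$. Lemma 4 with $s=T$ gives
$$w(t,x)\le h(T,p)\quad\text{for }(t,x)\text{ near }(T,p)\text{ with }t>T.$$
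On the other hand, $b_i(p-x_i(T))\ge0$ implies $b_i(p-y_i(T))\ge\delta$. Hence each barrier $g$ of Step 1 satisfies
$$g(t,x)\ge h_\delta(t,x)\ge h(T,p)\quad\text{for }(t,x)\text{ near }(T,p)\text{ with }t\ge T.$$

Thus every point $(T,p)$ has a neighbourhood in which $w\le g$ for $t>T$. Finitely many of these neighbourhoods cover $\{T\}\times\{|x|\le(M+N)R\}$. For larger $|x|$ we have $w\le M\le g$. It follows that $w(s,\cdot)\le g(s,\cdot)$ for all $s>T$ sufficiently close to $T$.

Apply Proposition 3 on $[s,T']$ and let $s\downarrow T$. We obtain $w\le g$ on $(T,T')\times\mathbb R$. By Step 1, $w\le v^*$ there. Letting $T'\uparrow T_{k+1}$ completes the induction, and the Theorem is proved. ∎
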